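\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
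\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oGr}{\overline{\mathrm{Gr}}}
\newcommand{\hGO}{{\widehat{G}_{\O}}}
\newcommand{\hGK}{{\widehat{G}_{\K}}}
\newcommand{\Gmrot}{\mathbb{G}_{\mathrm m}^{\mathrm{rot}}}
\newcommand{\Gmdil}{\mathbb{G}_{\mathrm m}^{\mathrm{dil}}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\Gv}{{\check{G}}}
\newcommand{\Pv}{\check{P}}
\newcommand{\lav}{{\check{\lambda}}}
\newcommand{\muv}{{\check{\mu}}}
\newcommand{\nuv}{{\check{\nu}}}
\newcommand{\om}{{\check{\omega}}}
\newcommand{\bOm}{\mathbf{\Omega}}
\newcommand{\lr}[1]{\langle#1\rangle}
\newcommand{\rmat}[1]{\mathbf{r}_{#1}}
\newcommand{\cHom}{\mathcal{H}om}
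\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\title{A Short Proof of the Coherent Satake Equivalence for type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cautis and Williams conjectured that the representations of the Langlands dual group are realized by Koszul perverse coherent sheaves on the space of triples of the adjoint representation. Liang proved this in type A by means of Hodge modules, symplectic resolutions of slices, and the geometric Satake equivalence. We give a short proof of Liang's theorem, for every connected reductive group of type A, which uses none of these. Its geometric core is the fact that positive tensor powers of the cotangent bundle of projective space have no sections. The rest is an argument in tensor categories, based on Deligne's theorem and Larsen's alternative.
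\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of the problem}
Fix a connected reductive group $G$ over $\C$, with Lie algebra $\g$ and dual group $\Gv$. Put $\O=\C[[t]]$, $\K=\C((t))$ and $\Gr=G_\K/G_\O$. The geometric Satake equivalence \cite{MV07} realizes $\Rep(\Gv)$ by equivariant perverse sheaves, or $\mathcal D$-modules, on $\Gr$. In the classical limit, equivariant $\mathcal D$-modules become equivariant coherent sheaves on the space of triples $\cR=\cR_{G,\g}$ of \cite{BFN18}. Bezrukavnikov, Finkelberg and Mirkovi\'c \cite[Sec.~7]{BFM05} found that the $K$-theory of this space is symmetric in $G$ and $\Gv$, and predicted that the symmetry comes from an equivalence of categories.

Cautis and Williams \cite{CW23} added loop rotation and dilation to the equivariance, and constructed a rigid monoidal abelian category $\KP$ of \emph{Koszul perverse} coherent sheaves on $\cR$. Up to grading shifts, its simple objects $\cL_{\lav,\mu}$ are indexed by Weyl group orbits of pairs consisting of a coweight and a weight. Write $\cL_\lav=\cL_{\lav,0}$, and let $V_\lav$ be the irreducible $\Gv$-module of highest weight $\lav$.

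\begin{conjecture}[{\cite[Conj.~1.7]{CW23}}]
Some monoidal functor $\Rep(\Gv)\to\KP$ sends $V_\lav$ to $\cL_\lav$ for every dominant coweight $\lav$.
\end{conjecture}

\subsection{Main theorem}
Let $\KP_0$ be the smallest strictly full subcategory of $\KP$ which contains all $\cL_\lav$ and is stable under finite direct sums, convolution, subquotients, and left and right duals. We give a new proof of the main theorem of Liang's paper \cite{Lia26}.

\begin{theorem}[Liang]\label{thm:main}
Let $G$ be a connected reductive group whose simple factors all have type A. There is a $\C$-linear monoidal equivalence
\[\Phi:\Rep(\Gv)\xrightarrow{\ \sim\ }\KP_0,\qquad \Phi(V_\lav)\cong\cL_\lav .\]
In particular, $\KP_0$ carries a neutral Tannakian structure \cite{DM82} for which $\Phi$ is an equivalence of neutral Tannakian categories over $\C$.
\end{theorem}

We also recover Liang's result that hypercohomology can serve as the fiber functor (Corollary~\ref{cor:fiber}).

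\subsection{The strategy of proof}

\subsubsection{}
The proof in \cite{Lia26}, which is the only earlier one we know, begins by computing every product $[\cL_\lav]*[\cL_\muv]$ in $K$-theory. A functor $\Xi$ takes $\cL_\lav$ to a sum of coherent IC extensions of sheaves of differential forms on $\Gr$. These are identified with graded de Rham complexes of Hodge modules, by applying a theorem of Xin \cite{Xin25} to affine Grassmannian slices. The products are then read off from the Satake equivalence for Hodge modules \cite{Fe21}. After that, a fiber functor is built by fusion, and the group is recognized from its representation semiring \cite{KLV}.

We convolve only minuscule objects, so the convolution varieties are smooth and no intermediate extension is ever computed. Take $G=\mathrm{PGL}_n$, with fundamental coweights $\om_k$, and put $\cV=\cL_{\om_1}$. There are three steps.
\begin{enumerate}
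\item A calculation on $\PP^k$ shows that a nonzero subobject or quotient of $\cL_{\om_k}*\cV$ with smaller support must be $\cL_{\om_{k+1}}$ (Proposition~\ref{prop:pieri}).
\item It follows that the renormalized $r$-matrices are a symmetry on the category generated by $\cV$ and its dual. A comparison of supports gives $\bigwedge^{n+1}\cV=0$. The point is that $\bigwedge^{k+1}\cV*\cV$ is a direct summand of $\bigwedge^k\cV*\bigwedge^2\cV$.
\item By Deligne's theorem this category is $\Rep(H)$ for some $H\subset\mathrm{SL}_n$. Since $\cV*\cV$ has at most two summands, $\mathfrak{sl}_n$ is an irreducible $H$-module. Since $H$ is infinite, $H=\mathrm{SL}_n$.
\end{enumerate}
The $K$-theoretic formula is now a consequence of the theorem. The proof relies on the general theory of Cautis and Williams, as Liang's does, and on Deligne's theorem on abstract tensor categories \cite{Del02}. It uses no result of \cite{Lia26}.

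\subsubsection{Origin of the ideas}
Three ideas are taken from \cite{Lia26}: the passage to differential forms through $\Xi$ and a Koszul resolution; the computation of duals, of which we reprove the minuscule case; and the observation that the $r$-matrices become a commutativity constraint once loop shifts are excluded. The proof that they square to the identity goes back to \cite{CW19}. Proposition~\ref{prop:pieri} is an elementary substitute for Xin's theorem in the one case that we need.

The argument in step (3) is Larsen's alternative \cite{Kat04}. Approaching a Satake category through minuscule objects is a familiar method; see \cite{NP01,Eli17}. Symmetric group actions on Hall powers of sheaves on commuting stacks are constructed in \cite{BLM26}, there by means of Hodge modules.

\subsection{Structure of the paper}
Section~\ref{sec:background} states the results of Cautis and Williams that we use. Section~\ref{sec:minuscule} contains the geometry. Section~\ref{sec:tannakian} contains steps (2) and (3) and the passage to an arbitrary group of type A.

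\subsection{Notations and conventions}
\begin{enumerate}
\item Fiber products and functors on sheaves are derived, and $\Coh$ denotes bounded coherent complexes. Supports are set-theoretic.
\item $\Pv_+$ is the set of dominant coweights. For $\lav\in\Pv_+$, the orbit $\Gr_\lav=G_\O t^\lav$ has dimension $d_\lav$ and boundary $\partial\Gr_\lav=\bigsqcup_{\nuv<\lav}\Gr_\nuv$. It is closed in the open set $U_\lav=\Gr\setminus\partial\Gr_\lav$. We call $\lav$ \emph{minuscule} if $\partial\Gr_\lav=\emptyset$; this includes central coweights. We put $\lav^\dagger=-w_0\lav$.
\item $\hGO=(G_\O\rtimes\Gmrot)\times\Gmdil$, and similarly for $\hGK$. Here $\Gmrot$ rotates the loop and $\Gmdil$ scales $\g$. The twists by their characters of weight $-1$ are $\{1\}$ and $\lr1$ respectively, and $(1)=[1]\lr1$. On the components of $\Gr$ whose orbits have odd dimension, dilation weights are formally taken in $\frac12+\Z$. These normalizations agree with \cite{Lia26}.
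\item For a smooth $\hGO$-variety $Z$ on which $\Gmdil$ acts trivially, put
\[\bOm(Z)=\bigoplus_p\Omega^p_Z[p]\lr{p-\tfrac12\dim Z}.\]
The wedge product identifies $\bOm(Z)$ with its Grothendieck--Serre dual.
\end{enumerate}

\section{Background on the categorified Coulomb branch}\label{sec:background}

In this section $G$ is any connected reductive group. For base change and duality on the spaces below we refer to \cite{CWstk,CWmor}.

\subsection{The space of triples and convolution}
For $x=gG_\O\in\Gr$ let $\g_x=\mathrm{Ad}_g\,\g_\O\subset\g_\K$. The space $\cR$ is the derived intersection of $\Gr\times\g_\O$ and $\{(x,\xi):\xi\in\g_x\}$ in $\Gr\times\g_\K$. Its classical locus over an orbit is the bundle
\[\cR_\lav^\cl=\{(x,\xi):x\in\Gr_\lav,\ \xi\in\g_\O\cap\g_x\}.\]
An object of $\Coh^\hGO(\cR)$ \emph{lies over} $S\subset\Gr$ if its support maps into $S$.

Put $\cX=[\hGO\backslash\g_\O]$ and $\cY=[\hGK\backslash\g_\K]$. Then $[\hGO\backslash\cR]=\cX\times_\cY\cX$, and convolution is defined by the projections from $\cX\times_\cY\cX\times_\cY\cX$ \cite[Prop.~4.8, Sec.~5]{CW23}:
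\[\cF*\cG=p_{13*}(p_{12}\times p_{23})^*(\cF\boxtimes\cG).\]
Let $i_1:\cR\to\Gr\times\g_\O$ be the inclusion, $\sigma_1:\Gr\to\Gr\times\g_\O$ the zero section, and $p_1:\Gr\times\g_\O\to\Gr$ the projection. We set
\[\Xi=\sigma_1^*i_{1*}:\Coh^\hGO(\cR)\to\Coh^\hGO(\Gr).\]

\subsection{Koszul perverse t-structure}
An object of $\Coh^\hGO(\Gr)$ splits as $\bigoplus_w\cM^w\lr w$, with $\Gmdil$ acting trivially on each $\cM^w$. It is Koszul perverse if each $\cM^w[-w]$ is perverse coherent for the middle perversity \cite{AB10}. These objects form the heart of a t-structure, and Grothendieck--Serre duality is an exact anti-equivalence of this heart.

The same definition applies on $U_\lav$. The Koszul perverse sheaves on $U_\lav$ which are supported on $\Gr_\lav$ are the finite sums
\begin{equation}\label{eq:orbit}
\cM=\bigoplus_{q\in\Z}\cM_q[q]\lr{q-\tfrac12d_\lav},
\end{equation}
where the $\cM_q$ are ordinary equivariant coherent sheaves of dilation weight $0$ supported on $\Gr_\lav$. Exactness is tested on each $\cM_q$. The \emph{rank} of $\cM$ is the sum of the lengths of the $\cM_q$ at the generic point of $\Gr_\lav$. It is additive in exact sequences, and positive if $\cM\ne0$.

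\begin{theorem}[{\cite[Thms.~3.31, 4.1, 5.1, 6.1, Prop.~6.8]{CW23}}]\label{thm:CW}\
\begin{enumerate}
\item The objects $\cF$ such that $\Xi(\cF)$ is Koszul perverse form the heart $\KP$ of a bounded t-structure on $\Coh^\hGO(\cR)$. Both $\Xi$ and restriction over invariant open subsets of $\Gr$ are t-exact. The category $\KP$ has finite length and is rigid monoidal, with exact convolution and unit $\cL_0$.
\item The simple objects of $\KP$, without repetition, are the $\cL_{\lav,\mu}\{a\}(b)$. Here $\lav\in\Pv_+$, the weight $\mu$ is dominant for the centralizer of $\lav$, and $a,b\in\Z$. The object $\cL_{\lav,\mu}$ lies over $\oGr_\lav$. Over $U_\lav$ it is the direct image from $\cR_\lav^\cl$ of the pullback of $\O_{\lav,\mu}\lr{-\frac12d_\lav}$. The $\O_{\lav,\mu}\{a\}$ are the distinct irreducible $G_\O\rtimes\Gmrot$-equivariant vector bundles on $\Gr_\lav$, and $\O_{\lav,0}=\O_{\Gr_\lav}$.
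\item The right and left duals of $\cF$ are $\iota^*\D\cF$ and $\D\iota^*\cF$, where $\iota$ exchanges the factors of $\cX\times_\cY\cX$ and $\D=\cHom(-,i_1^!p_1^*\omega_\Gr)$.
\end{enumerate}
\end{theorem}

By (1), if an object of $\KP$ lies over a closed invariant subset, then so do its subquotients.

\subsection{Renormalized \texorpdfstring{$r$}{r}-matrices}\label{subsec:rmat}

\begin{theorem}[{\cite[Def.~4.1, Cor.~4.7, Thm.~5.10]{CW19}, \cite[Sec.~7]{CW23}}]
To all nonzero $M,N\in\KP$ one can attach an integer $\Lambda(M,N)$ and a nonzero morphism
\[\rmat{M,N}:M*N\to N*M\{\Lambda(M,N)\}\]
with the following properties.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item If $M$ or $N$ is the unit, then $\Lambda(M,N)=0$ and $\rmat{M,N}$ is given by the unit constraints.
\item $\Lambda(M,N)+\Lambda(N,M)\ge0$.
\item $\Lambda(M,N_1*N_2)\le\Lambda(M,N_1)+\Lambda(M,N_2)$. In case of equality,
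\[\rmat{M,N_1*N_2}=(\id*\rmat{M,N_2})\circ(\rmat{M,N_1}*\id).\]
\item For $f:N_1\to N_2$ put $u_1=(f*\id)\circ\rmat{M,N_1}$ and $u_2=\rmat{M,N_2}\circ(\id*f)$. If $\Lambda(M,N_1)=\Lambda(M,N_2)$, then $u_1=u_2$. Otherwise $u_j=0$ for the index $j$ with the larger $\Lambda(M,N_j)$.
\end{enumerate}
The analogues of \textup{(R3)} and \textup{(R4)} hold in the first variable.
\end{theorem}

At one point we need the construction \cite[Sec.~5.2]{CW19}. It uses an equivariant coherent complex $C_{M,N}$ on the factorization version of $\cR$ over $\A^2=\operatorname{Spec}\C[t_1,t_2]$. Over the diagonal $\Delta$, this complex is the constant family with fiber $M*N$. Away from $\Delta$ it is an external product, and exchanging the factors gives an isomorphism
\[s_{M,N}:C_{M,N}\to\sw^*C_{N,M},\qquad \sw^*s_{N,M}\circ s_{M,N}=\id,\]
where $\sw(t_1,t_2)=(t_2,t_1)$. Removing $\Delta$ localizes the graded modules $\bigoplus_a\Hom(-,-\{a\})$ at $t_1-t_2$. When $\Lambda(M,N)=0$, the map $s_{M,N}$ extends over $\A^2$, and $\rmat{M,N}$ is the fiber of the extension at the origin.

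\section{Convolution of minuscule objects}\label{sec:minuscule}

\subsection{Computation of \texorpdfstring{$\Xi$}{Xi}}
Let $\lav_1,\dots,\lav_l$ be minuscule. Their convolution variety $Z\subset\Gr^l$ consists of the chains $(x_1,\dots,x_l)$ in which $(x_{j-1},x_j)$ has relative position $\lav_j$, where $x_0$ is the base point. It is smooth and projective. The map $m:Z\to\Gr$, $m(x_1,\dots,x_l)=x_l$, has image $\oGr_{\lav_1+\dots+\lav_l}$ and is an isomorphism over the open orbit.

\begin{proposition}\label{prop:Xi}\
\begin{enumerate}
\item For every $(\lav,\mu)$ we have $\Xi(\cL_{\lav,\mu})|_{U_\lav}\cong\O_{\lav,\mu}\otimes\bOm(\Gr_\lav)$.
\item For minuscule $\lav_1,\dots,\lav_l$, the object $\cL_{\lav_1}*\dots*\cL_{\lav_l}$ lies over $m(Z)$, and
\[\Xi(\cL_{\lav_1}*\dots*\cL_{\lav_l})\cong m_*\bOm(Z).\]
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts rest on one observation. Let
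\begin{equation}\label{eq:AB}
0\to A\to B\to T_Z\to0
\end{equation}
be an equivariant exact sequence of vector bundles on a smooth variety $Z$, with $\Gmdil$ scaling the fibers. We allow $A$ and $B$ to have pro-finite rank. The map $B\to T_Z$ is flat, so $A=B\times_{T_Z}Z$. Hence the derived intersection $A\times_BZ$ of $A$ with the zero section equals $Z\times_{T_Z}Z$. By the Koszul resolution, the direct image on $Z$ of its structure sheaf is
\[\bigoplus_p\Omega^p_Z[p]\lr p=\bOm(Z)\lr{\tfrac12\dim Z}.\]

For (1), apply this to the infinitesimal action $\Gr_\lav\times\g_\O\to T_{\Gr_\lav}$, whose kernel is $\cR_\lav^\cl$. Then use Theorem~\ref{thm:CW}(2) and the projection formula.

For (2), put $\cX_j=[\hGO\backslash\cR^\cl_{\lav_j}]$. As $\lav_j$ is minuscule, $\cL_{\lav_j}$ is the direct image of $\O_{\cX_j}\lr{-\frac12d_{\lav_j}}$. By base change, the convolution is the direct image of $\O\lr{-\frac12\dim Z}$ from $\cX_1\times_\cX\dots\times_\cX\cX_l$. Consider the bundles $\g_j=\g_{x_j}$ and $\p_j=\g_{j-1}\cap\g_j$ on $Z$. In these terms
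\[\cX_1\times_\cX\dots\times_\cX\cX_l=[\hGO\backslash\widetilde Z],\qquad \widetilde Z=\p_1\times_{\g_1}\p_2\times_{\g_2}\dots\times_{\g_{l-1}}\p_l .\]
The map $\widetilde Z\to\Gr\times\g_\O$ sends $(x_j,\xi_j)_j$ to $(x_l,\xi_1)$, which proves the claim on supports. Its derived fiber over the zero section is $A\times_BZ$, where
\[A=\bigoplus_{j=1}^l\p_j\longrightarrow B=\bigoplus_{j=1}^l\g_{j-1},\qquad(\xi_j)_j\mapsto(\xi_j-\xi_{j-1})_j,\quad\xi_0=0 .\]
By base change again, it remains to complete this injection to a sequence \eqref{eq:AB}. Define
\[B\to\bigoplus_{j=1}^l\g_\K/\g_j=T_{\Gr^l}|_Z,\qquad(\eta_j)_j\mapsto(\eta_1+\dots+\eta_j \bmod \g_j)_j .\]
On the summand $\g_{j-1}$, this map is the derivative of the action of the stabilizer of $x_{j-1}$ which moves $x_j,\dots,x_l$ and leaves the earlier points alone. That action stays inside $Z$ and is transitive on the possible $x_j$. So the image of $B$ is $T_Z$. An element $(\eta_j)_j$ is in the kernel exactly when each $\xi_j=\eta_1+\dots+\eta_j$ is in $\g_j$. In that case $\xi_j=\xi_{j-1}+\eta_j$ is also in $\g_{j-1}$. Thus the kernel is $A$.
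\end{proof}

By (1), the exact functor $\Xi$ kills no simple object, so it is faithful on $\KP$. As $\Xi(\cL_0)$ is a skyscraper sheaf of length one, $\End(\cL_0)=\C$.

Say that $\cF\in\KP$ \emph{has leading factor $\cL_\lav$} if $\cL_\lav$ occurs exactly once in a composition series of $\cF$ and all other factors lie over $\partial\Gr_\lav$. For minuscule $\lav$ this just means $\cF\cong\cL_\lav$.

\begin{lemma}\label{lem:recognize}
Let $\cF\in\KP$ lie over $\oGr_\lav$ but not over $\partial\Gr_\lav$. If $\Xi(\cF)|_{U_\lav}$ is a subquotient of $\bOm(\Gr_\lav)$, then $\cF$ has leading factor $\cL_\lav$.
\end{lemma}

\begin{proof}
The composition factors which do not lie over $\partial\Gr_\lav$ have the form $\cL_{\lav,\mu}\{a\}(b)$, and there is at least one. Each gives a subquotient $\O_{\lav,\mu}\otimes\bOm(\Gr_\lav)\{a\}(b)$ of $\bOm(\Gr_\lav)$. Counting ranks, we see that there is only one such factor, and that this subquotient is all of $\bOm(\Gr_\lav)$. Compare the first nonzero terms in \eqref{eq:orbit}. We get $b=0$ and $\O_{\lav,\mu}\{a\}\cong\O_{\Gr_\lav}$, so $\mu=0$ and $a=0$.
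\end{proof}

\begin{corollary}\label{cor:leading}
If $\lav_1,\dots,\lav_l$ are minuscule, then $\cL_{\lav_1}*\dots*\cL_{\lav_l}$ has leading factor $\cL_{\lav_1+\dots+\lav_l}$.
\end{corollary}

\begin{proof}
Since $m$ is an isomorphism over the open orbit, Proposition~\ref{prop:Xi}(2) shows that the lemma applies.
\end{proof}

\subsection{Computation of duals}

\begin{lemma}\label{lem:dual}
For minuscule $\lav$, both duals of $\cL_\lav$ are isomorphic to $\cL_{\lav^\dagger}$.
\end{lemma}

\begin{proof}
We have $\cL_\lav=c_*\O\lr{-\frac12d_\lav}$, where $c:\cR^\cl_\lav\to\cR$ is the closed embedding. The involution $\iota$ exchanges $[\hGO\backslash\cR^\cl_\lav]$ and $[\hGO\backslash\cR^\cl_{\lav^\dagger}]$, so $\iota^*\cL_\lav\cong\cL_{\lav^\dagger}$. The normal bundle of $\cR^\cl_\lav$ in $\Gr_\lav\times\g_\O$ is the pullback of $T_{\Gr_\lav}\lr{-1}$. Hence $c^!i_1^!p_1^*\omega_\Gr$ is the pullback of
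\[\Omega^{d_\lav}_{\Gr_\lav}[d_\lav]\otimes\det\big(T_{\Gr_\lav}\lr{-1}\big)[-d_\lav]\cong\O\lr{-d_\lav}.\]
Duality for $c$ gives $\D\cL_\lav\cong\cL_\lav$, and Theorem~\ref{thm:CW}(3) finishes the proof.
\end{proof}

\subsection{A Pieri rule}\label{subsec:pieri}
From here to the end of Section~\ref{subsec:group} we assume that
\begin{equation}\label{eq:product}
G=G_1\times\dots\times G_s,\qquad G_i=\mathrm{PGL}_{n_i}\ (n_i\ge2)\quad\text{or}\quad G_i=\mathrm{GL}_1\ (n_i=1).
\end{equation}
When working with a single factor we drop the index $i$. For $1\le k\le n$ let $\om_k$ be the coweight $(1^k,0^{n-k})$ of that factor. It is a minuscule coweight of $G$, and $\om_n=0$ if $n\ge2$. Put $\cV=\cL_{\om_1}$.

\begin{proposition}\label{prop:pieri}
Let $1\le k\le n$, and let $\cF$ be a nonzero subobject or quotient of $\cL_{\om_k}*\cV$ which lies over $\partial\Gr_{\om_k+\om_1}$. Then $k<n$ and $\cF\cong\cL_{\om_{k+1}}$.
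\end{proposition}

\begin{proof}
For $k=n$ the boundary is empty. So $k<n$, and the boundary is the closed orbit $Y=\Gr_{\om_{k+1}}$.

\smallskip\noindent\textbf{Step 1.} We describe $m:Z\to\Gr$ near $Y$. With $L_0=\O^n$, the variety $Z$ parametrizes chains of lattices $L_0\supset L_1\supset L_2$ such that
\[tL_0\subset L_1,\qquad\dim L_0/L_1=k,\qquad\dim L_1/L_2=1,\]
and $m$ remembers $L_2$. The orbit $Y$ is given by $tL_0\subset L_2$. We have $\dim Z=k(n-k)+n-1=\dim Y+2k$.

Multiplication by $t$ is a section of the rank $k$ bundle $\cHom(L_0/L_1,L_1/L_2)$. Its zero scheme $E$ is the smooth variety of flags $tL_0\subset L_2\subset L_1\subset L_0$. As a set $E=m^{-1}(Y)$, and $m$ restricts to a $\PP^k$-bundle $\pi:E\to Y$ whose fiber is the space of lines $L_1/L_2$ in $L_0/L_2$. So $E$ has codimension $k$. If $\cI$ is its ideal, it follows that $\cI/\cI^2\cong\cHom(L_1/L_2,L_0/L_1)|_E$. This bundle restricts to $T_{\PP^k}$ on each fiber of $\pi$.

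\smallskip\noindent\textbf{Step 2.} We show that there is an equivariant isomorphism
\begin{equation}\label{eq:top}
R^km_*\Omega^p_Z\cong\Omega^{p-k}_Y .
\end{equation}
The left side is supported on $Y$. By the theorem on formal functions it equals $\varprojlim_NR^km_*(\Omega^p_Z/\cI^N\Omega^p_Z)$. Filter $\Omega^p_Z/\cI^N\Omega^p_Z$ by the powers of $\cI$, and refine using the filtration of $\Omega^1_Z|_E$ with pieces $\cI/\cI^2$, $\pi^*\Omega^1_Y$, $\Omega^1_{E/Y}$. The graded pieces are
\[\Sym^j(\cI/\cI^2)\otimes{\textstyle\bigwedge^a}(\cI/\cI^2)\otimes\Omega^b_{E/Y}\otimes\pi^*\Omega^{p-a-b}_Y .\]
By Serre duality, the group $H^k$ of such a piece on a fiber of $\pi$ is dual to a sum of copies of
\[H^0\big(\PP^k,\ \Sym^j\Omega^1\otimes\Omega^a\otimes\Omega^{k-b}\big).\]
The Euler sequence embeds $\Omega^1_{\PP^k}$ in $\O(-1)^{\oplus(k+1)}$, so this group vanishes unless $j=a=0$ and $b=k$. Thus $R^k\pi_*$ kills all graded pieces except the quotient
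\[\Omega^p_Z\twoheadrightarrow\Omega^p_E\twoheadrightarrow\Omega^k_{E/Y}\otimes\pi^*\Omega_Y^{p-k}.\]
The fibers of $m$ have dimension at most $k$, so $R^km_*$ is right exact. It therefore turns this surjection into an isomorphism. The trace $R^k\pi_*\Omega^k_{E/Y}\cong\O_Y$ gives \eqref{eq:top}. All these maps are canonical, hence equivariant.

\smallskip\noindent\textbf{Step 3.} Let $\cM$ be a Koszul perverse quotient of $m_*\bOm(Z)$ supported on $Y$, written as in \eqref{eq:orbit}. Since $\dim Z=\dim Y+2k$, the quotient map consists of maps $m_*\Omega^{q+k}_Z[k]\to\cM_q$. The source has no ordinary cohomology in positive degrees, so such a map factors through $R^km_*\Omega_Z^{q+k}=\Omega_Y^q$. Hence $\cM$ is a quotient of $\bOm(Y)$. Both $m_*\bOm(Z)$ and $\bOm(Y)$ are self-dual. So every subobject of $m_*\bOm(Z)$ supported on $Y$ is a subobject of $\bOm(Y)$.

By Proposition~\ref{prop:Xi}(2), one of these two statements applies to $\Xi(\cF)$. Lemma~\ref{lem:recognize} now gives $\cF\cong\cL_{\om_{k+1}}$.
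\end{proof}

\section{Tannakian structure on \texorpdfstring{$\KP_0$}{KP0}}\label{sec:tannakian}

We keep the assumption \eqref{eq:product}. Each factor $G_i$ has its object $\cV_i$, with a two-sided dual $\cV_i^\vee$ given by Lemma~\ref{lem:dual}. Call the $\cV_i$ and $\cV_i^\vee$ the \emph{generators}. Let $\cC\subset\KP_0$ be the full subcategory of subquotients of finite direct sums of convolutions of generators. It is abelian, monoidal and stable under duals.

\subsection{The commutativity constraint}

\begin{lemma}\label{lem:Lambda}
We have $\Lambda(M,N)=0$ for all nonzero $M,N\in\cC$.
\end{lemma}

\begin{proof}
First let $M$ and $N$ be generators. Fix $a\ne0$ and put $h(M,N)=\Hom(M*N,N*M\{a\})$. As $\rmat{M,N}\ne0$, it suffices to show that $h(M,N)=0$. Adjunction gives $h(M,N^\vee)\cong h(N,M)$, and by repeated use of this we may assume $M=\cV_i$ and $N=\cV_j$.

If $i\ne j$, the sum of the two coweights is minuscule. By Corollary~\ref{cor:leading}, $M*N$ and $N*M$ are the same simple object, so $h(M,N)=0$. If $i=j$, let $\cF$ be the image of a map $\cV*\cV\to\cV*\cV\{a\}$. Since $\cL_{2\om_1}\not\cong\cL_{2\om_1}\{a\}$, Corollary~\ref{cor:leading} shows that $\cF$ lies over $\partial\Gr_{2\om_1}$. If $\cF$ were nonzero, Proposition~\ref{prop:pieri} would identify it with $\cL_{\om_2}$ as a quotient and with $\cL_{\om_2}\{a\}$ as a subobject. So $\cF=0$.

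Now fix any nonzero $M$, and consider the nonzero objects $N$ with $\Lambda(M,N)\le0$. This class contains the unit and is stable under convolution, by (R1) and (R3). It is also stable under nonzero subobjects, nonzero quotients and direct sums. Indeed, suppose that $N'$ is obtained in one of these ways and $\Lambda(M,N')>0$. Apply (R4) to the inclusion, to the projection, or to the inclusions of the summands, respectively. Since convolution is exact, we get $\rmat{M,N'}=0$, which is false.

The same holds in the first variable. Hence $\Lambda\le0$ on $\cC$, and (R2) gives equality.
\end{proof}

\begin{corollary}\label{cor:symmetric}
The maps $\rmat{M,N}$ make $\cC$ a symmetric monoidal category.
\end{corollary}

\begin{proof}
By the lemma, (R4) gives naturality and (R3) gives the hexagon identities. It remains to prove $\rmat{N,M}\circ\rmat{M,N}=\id$.

In the notation of Section~\ref{subsec:rmat}, extend $s_{M,N}$ and $s_{N,M}$ over $\A^2$. The endomorphism $u=\sw^*s_{N,M}\circ s_{M,N}-\id$ of $C=C_{M,N}$ vanishes away from $\Delta$, so a power of $t_1-t_2$ kills it. By the long exact sequence of the divisor $\Delta$, the kernel of $t_1-t_2$ on $\bigoplus_a\Hom(C,C\{a\})$ is a quotient of
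\[\bigoplus_a\Ext^{-1}(C|_\Delta,C|_\Delta\{a\})=\C[t_1]\otimes\bigoplus_a\Ext^{-1}(M*N,M*N\{a\}).\]
This vanishes, since $M*N$ and its loop shifts lie in the heart of a t-structure. So $u=0$, and we restrict to the origin.
\end{proof}

\subsection{Existence of a fiber functor}
Fix a factor of $G$. The object $\cV*\cV$ is the direct sum of the two eigenspaces of $\rmat{\cV,\cV}$. Let $\epsilon=\pm1$ be the eigenvalue on the one in which $\cL_{2\om_1}$ occurs. Let the symmetric group $S_k$ act on $\cV^{*k}$, with adjacent transpositions acting by $\epsilon\,\rmat{\cV,\cV}$. For a partition $\tau$ of $k$, let $\mathbb S_\tau$ be the multiplicity object in $\cV^{*k}$ of the corresponding irreducible $S_k$-module, and put $\cA^k=\mathbb S_{(1^k)}$.

As in any $\C$-linear abelian symmetric monoidal category, products of the $\mathbb S_\tau$ decompose by the Littlewood--Richardson rule \cite[Sec.~1]{Del02}. In particular
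\begin{align}
\cA^k*\cV&\cong\cA^{k+1}\oplus\mathbb S_{(2,1^{k-1})}&&(k\ge1),\label{eq:LR1}\\
\cA^k*\cA^2&\cong(\cA^{k+1}*\cV)\oplus\mathbb S_{(2,2,1^{k-2})}&&(k\ge2).\label{eq:LR2}
\end{align}

\begin{proposition}\label{prop:wedge}
For $1\le k\le n$, the object $\cA^k$ is zero or isomorphic to $\cL_{\om_k}$. Moreover $\cA^{n+1}=0$.
\end{proposition}

\begin{proof}
We have $\cA^1=\cL_{\om_1}$. Let $1\le k\le n$, and assume the claim up to $k$. If $\cA^k=0$, then $\cA^{k+1}=0$ by \eqref{eq:LR1}. Otherwise $\cA^j\cong\cL_{\om_j}$ for all $j\le k$, and
\[\cL_{\om_k}*\cV\cong\cA^{k+1}\oplus\cB,\qquad\cB=\mathbb S_{(2,1^{k-1})}.\]
The leading factor $\cL_{\om_k+\om_1}$ occurs in exactly one of these two summands. By Proposition~\ref{prop:pieri}, the other summand is zero, or else $k<n$ and it is $\cL_{\om_{k+1}}$. So it suffices to show that the leading factor occurs in $\cB$.

For $k=1$ this holds by the choice of $\epsilon$. Let $k\ge2$ and suppose that it fails, so that $\cB$ is zero or $\cL_{\om_{k+1}}$. Consider
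\[\cL_{\om_k}*\cV*\cV\cong(\cA^{k+1}*\cV)\oplus(\cB*\cV).\]
By \eqref{eq:LR2}, the first term is a summand of $\cL_{\om_k}*\cL_{\om_2}$, so it lies over $\oGr_{\om_k+\om_2}$. The second term is zero or lies over $\oGr_{\om_{k+1}+\om_1}$. Both coweights are strictly smaller than $\om_k+2\om_1$. This contradicts Corollary~\ref{cor:leading}, by which $\cL_{\om_k+2\om_1}$ occurs on the left.
\end{proof}

\begin{theorem}[{\cite[Prop.~0.5, Thm.~0.6]{Del02}}]\label{thm:Deligne}
Let $\mathcal T$ be an essentially small $\C$-linear abelian rigid symmetric monoidal category with $\End(\mathbf 1)=\C$. Suppose that $\mathcal T$ is generated, under sums, products, duals and subquotients, by finitely many objects each of which is killed by some Schur functor. Then $\mathcal T$ is equivalent to $\Rep(H,z)$ as a symmetric monoidal category. Here $H$ is an affine supergroup scheme, $z\in H(\C)$ satisfies $z^2=1$ and acts on $H$ by the parity automorphism, and $\Rep(H,z)$ consists of the finite dimensional super representations on which $z$ acts by parity.
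\end{theorem}

\begin{corollary}\label{cor:H}
There are vector spaces $W_i$, a closed subgroup $H\subset\prod_i\mathrm{GL}(W_i)$, and a $\C$-linear monoidal equivalence $\cC\simeq\Rep(H)$ which takes $\cA_i^k$ to $\bigwedge^kW_i$ for all $i$ and $k$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:symmetric} and Proposition~\ref{prop:wedge}, Theorem~\ref{thm:Deligne} applies to $\cC$. Let $W_i$ be the super vector space attached to $\cV_i$. If $\epsilon_i=1$, an exterior power of $W_i$ vanishes, so $W_i$ is purely even. If $\epsilon_i=-1$, a symmetric power vanishes, so $W_i$ is purely odd. In both cases $\epsilon_i\rmat{\cV_i,\cV_i}$ becomes the ordinary flip of $W_i\otimes W_i$, and $\mathrm{GL}(W_i)$ is an ordinary group.

The $W_i$ generate $\Rep(H,z)$, so $H$ is a closed subgroup of $\prod_i\mathrm{GL}(W_i)$. Thus $H$ is an ordinary algebraic group and $z$ is central. Forgetting parity is then a monoidal equivalence $\Rep(H,z)\to\Rep(H)$.
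\end{proof}

\subsection{Identification of the group}\label{subsec:group}

\begin{proposition}\label{prop:group}
We have $\dim W_i=n_i$, and
\[H=\prod_{n_i\ge2}\mathrm{SL}(W_i)\times\prod_{n_i=1}\mathrm{GL}(W_i)\cong\Gv .\]
\end{proposition}

\begin{proof}
Fix a factor and put $k=\dim W$. By Proposition~\ref{prop:wedge} we have $1\le k\le n$, and $\det W$ corresponds to $\cL_{\om_k}$. This object is therefore invertible, and Lemma~\ref{lem:dual} gives $\cL_{\om_k}*\cL_{\om_k^\dagger}\cong\cL_0$. By Corollary~\ref{cor:leading}, $\om_k+\om_k^\dagger=0$, which forces $k=n$. If $n\ge2$, then $\om_n=0$, so $\det W$ is trivial. Hence $H$ lies in the displayed product, which we identify with $\Gv$.

The $H$-module $\bigoplus_iW_i$ is faithful and semisimple. So $H$ has trivial unipotent radical, and $\cC$ is semisimple. Let $n_i\ge2$. By Proposition~\ref{prop:pieri}, the complement of $\cL_{2\om_1}$ in $\cV_i*\cV_i$ is zero or $\cL_{\om_2}$. Therefore
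\[\dim\End_H(W_i\otimes W_i^*)=\dim\End_H(W_i\otimes W_i)\le2 .\]
As $W_i\otimes W_i^*=\C\oplus\mathfrak{sl}(W_i)$, the $H$-module $\mathfrak{sl}(W_i)$ is irreducible. It corresponds to the leading factor of $\cV_i*\cV_i^\vee$, whose label is the highest coroot of $G_i$. So the modules $\mathfrak{sl}(W_i)$ are nontrivial and pairwise non-isomorphic. Together with the center, they are the $H$-isotypic components of $\operatorname{Lie}\Gv$. The submodule $\operatorname{Lie}H$ is the sum of its projections to these components.

The image of $H$ in $\mathrm{SL}(W_i)$ is infinite, because the powers $\cV_i^{*k}$ contain the infinitely many simple objects $\cL_{k\om_1}$. So the projection to $\mathfrak{sl}(W_i)$ is nonzero, hence onto. Finally, a nontrivial character $\nuv$ of the torus $\prod_{n_i=1}\mathrm{GL}(W_i)$ corresponds to $\cL_\nuv\not\cong\cL_0$, by Corollary~\ref{cor:leading}. So $H$ maps onto this torus. We conclude that $\operatorname{Lie}H=\operatorname{Lie}\Gv$, and $H=\Gv$ because $\Gv$ is connected.
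\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
It suffices to construct a fully faithful $\C$-linear monoidal functor $\Phi:\Rep(\Gv)\to\KP$ with $\Phi(V_\lav)\cong\cL_\lav$. Its essential image then consists of the finite direct sums of the simple objects $\cL_\lav$. This image is stable under convolution, duals and subquotients, so it equals $\KP_0$. Transporting the symmetry and the forgetful functor of $\Rep(\Gv)$ gives the neutral Tannakian structure.

\smallskip\noindent\textbf{Step 1.} Let $G$ be as in \eqref{eq:product}. Corollary~\ref{cor:H} and Proposition~\ref{prop:group} give a monoidal equivalence $\Phi:\Rep(\Gv)\to\cC$. By Proposition~\ref{prop:wedge} and Lemma~\ref{lem:dual}, we have $\Phi(V_\lav)\cong\cL_\lav$ when $\lav$ is one of the coweights $\om_k$ or $\om_1^\dagger$ of a factor.

Any $\lav\in\Pv_+$ is a sum $\lav_1+\dots+\lav_l$ of such coweights. By highest weight theory,
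\begin{equation}\label{eq:triangular}
\cL_{\lav_1}*\dots*\cL_{\lav_l}\cong\Phi(V_{\lav_1}\otimes\dots\otimes V_{\lav_l})\cong\Phi(V_\lav)\oplus\bigoplus_{\nuv<\lav}\Phi(V_\nuv)^{\oplus c_\nuv}
\end{equation}
for some $c_\nuv\ge0$. By induction on the dominance order, $\Phi(V_\nuv)\cong\cL_\nuv$ for $\nuv<\lav$. The object $\cL_\lav$ occurs on the left by Corollary~\ref{cor:leading}. So it is the simple object $\Phi(V_\lav)$.

\smallskip\noindent\textbf{Step 2.} Let $G$ be any connected reductive group of type A. The group $G'=G/Z(G)\times G/[G,G]$ has the form \eqref{eq:product}, and $G\to G'$ is an isogeny with finite central kernel $\Gamma$. It identifies the Lie algebras and, as we are in characteristic zero, it identifies $\Gr_G$ with a union of connected components of $\Gr_{G'}$. So $\cR_{G,\g}$ is the part of $\cR_{G',\g}$ over these components. The map $\hGO\to\widehat{G'}_\O$ is surjective with kernel $\Gamma$.

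Each stack $\cX\times_\cY\dots\times_\cY\cX$ for $G$ is therefore a $\Gamma$-gerbe over a union of components of the corresponding stack for $G'$, compatibly with all projections. By flat base change, restriction of equivariance
\[\Coh^{\widehat{G'}_\O}(\cR_{G,\g})\longrightarrow\Coh^{\hGO}(\cR_{G,\g})\]
is monoidal. It is an equivalence onto the direct factor on which $\Gamma$ acts trivially. It commutes with $\Xi$, so it preserves Koszul perverse objects and their simplicity. By Theorem~\ref{thm:CW}(2), it sends $\cL_\lav$ to $\cL_\lav$ for every dominant coweight $\lav$ of $G$.

Finally, $\Rep(\Gv)$ is the full monoidal subcategory of $\Rep(\Gv')$ formed by the sums of those $V_\lav$ for which $\lav$ is a coweight of $G$. Apply to it the functor of Step~1 for $G'$, and then restrict the equivariance. This is the required functor $\Phi$.
\end{proof}

In particular, $\cL_\lav*\cL_\muv$ decomposes as $V_\lav\otimes V_\muv$ does, and both duals of $\cL_\lav$ are $\cL_{\lav^\dagger}$ for every $\lav$. We end by comparing with the fiber functor of \cite{Lia26}.

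\begin{corollary}\label{cor:fiber}
Let $G$ be of type A, and put $\mathbf F^j=\mathbb H^j(\Gr,\Xi(-))$ on $\KP_0$. Then $\mathbf F^j=0$ for $j\ne0$, and $\mathbf F^0\circ\Phi$ is isomorphic to the forgetful functor. Hence $\mathbf F^0$ admits the structure of a fiber functor.
\end{corollary}

\begin{proof}
By Step~2 we may assume \eqref{eq:product}. Proposition~\ref{prop:Xi} gives
\[\mathbf F^j(\cL_{\lav_1}*\dots*\cL_{\lav_l})=\bigoplus_pH^{p+j}(Z,\Omega^p_Z).\]
The variety $Z$ is a tower of Grassmannian bundles. So this space vanishes for $j\ne0$, and has dimension $\prod_a\dim V_{\lav_a}$ for $j=0$. Induction with \eqref{eq:triangular} gives $\mathbf F^j(\cL_\lav)=0$ for $j\ne0$, and $\dim\mathbf F^0(\cL_\lav)=\dim V_\lav$. A $\C$-linear functor from the semisimple category $\Rep(\Gv)$ to vector spaces is determined up to isomorphism by these dimensions.
\end{proof}

\begin{remark}
Our commutativity constraint is the $r$-matrix corrected by the signs $\epsilon_i$. Theorem~\ref{thm:main} does not depend on their values, and we have not computed them. The fiber functor which Liang constructs by fusion is compatible with the uncorrected $r$-matrix, which implies that all $\epsilon_i$ equal $1$.
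\end{remark}

\begin{thebibliography}{BFM05}

\bibitem[AB10]{AB10} D.~Arinkin and R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010), 3--29.

\bibitem[BFM05]{BFM05} R.~Bezrukavnikov, M.~Finkelberg and I.~Mirkovi\'c, \emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices}, Compos. Math. \textbf{141} (2005), 746--768.

\bibitem[BFN18]{BFN18} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

\bibitem[BLM26]{BLM26} R.~Bezrukavnikov, I.~Losev and X.~Ma, \emph{On the elliptic Hall category}, arXiv:2610.33992.

\bibitem[CW19]{CW19} S.~Cautis and H.~Williams, \emph{Cluster theory of the coherent Satake category}, J. Amer. Math. Soc. \textbf{32} (2019), 709--778.

\bibitem[CW23]{CW23} S.~Cautis and H.~Williams, \emph{Canonical bases for Coulomb branches of 4d $\mathcal N=2$ gauge theories}, arXiv:2306.03023.

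\bibitem[CWa]{CWstk} S.~Cautis and H.~Williams, \emph{Ind-geometric stacks}, companion paper to \cite{CW23}.

\bibitem[CWb]{CWmor} S.~Cautis and H.~Williams, \emph{Tamely presented morphisms and coherent pullback}, companion paper to \cite{CW23}.

\bibitem[Del02]{Del02} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

\bibitem[DM82]{DM82} P.~Deligne and J.~S.~Milne, \emph{Tannakian categories}, in Hodge Cycles, Motives, and Shimura Varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem[Eli17]{Eli17} B.~Elias, \emph{Quantum Satake in type A. Part I}, J. Comb. Algebra \textbf{1} (2017), 63--125.

\bibitem[Fed21]{Fe21} R.~Fedorov, \emph{Satake equivalence for Hodge modules on affine Grassmannians}, preprint, 2021.

\bibitem[Kat04]{Kat04} N.~M.~Katz, \emph{Larsen's alternative, moments, and the monodromy of Lefschetz pencils}, in Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins Univ. Press, 2004, 521--560.

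\bibitem[KLV]{KLV} D.~Kazhdan, M.~Larsen and Y.~Varshavsky, \emph{The Tannakian formalism and the Langlands conjectures}, arXiv:1006.3864.

\bibitem[Lia26]{Lia26} S.~Liang, \emph{A coherent version of geometric Satake equivalence for type A}, arXiv:2601.07390.

\bibitem[MV07]{MV07} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

\bibitem[NP01]{NP01} B.~C.~Ng\^o and P.~Polo, \emph{R\'esolutions de Demazure affines et formule de Casselman--Shalika g\'eom\'etrique}, J. Algebraic Geom. \textbf{10} (2001), 515--547.

\bibitem[Xin25]{Xin25} Z.~Xin, \emph{Perverse-Hodge complexes for Lagrangian fibrations and symplectic resolutions}, arXiv:2503.14890.

\end{thebibliography}

\end{document}
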